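\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bff}{\mathbf{f}}
\DeclareMathOperator{\Var}{Var}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

\title[Melnikov analysis at every order]{Melnikov analysis at every order for planar piecewise linear vector fields with algebraic switching curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study piecewise linear perturbations of the linear center whose two zones are separated by an arbitrary real algebraic curve of degree $n$. Let $\mu_\ell(n)$ be the maximum number of simple zeros of the first non-vanishing Melnikov function when its order is $\ell$. For every fixed $\ell$ we prove that $n^{\ell-o(1)}\le\mu_\ell(n)\le C_\ell\,n^{4\ell+6}$. Thus each order yields polynomially many limit cycles, with an exponent proportional to the order, and no fixed order detects all the bifurcating cycles. The upper bound comes from functions with unitary monodromy. The lower bound realizes sums of products of radicals as Melnikov functions, and uses an identity from the recent disproof of the $\tau$-conjecture for Newton polygons.
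\end{abstract}

\maketitle

\section{Introduction}

Vector fields that jump across a curve arise in models of friction, impacts and electronic switches (see \cite{BBCK}). The piecewise linear ones already have limit cycles, so they carry their own version of the second part of Hilbert's 16th problem.

The answer depends on the switching curve. For a straight line the number of crossing limit cycles is uniformly bounded \cite{CFN}, and a recent preprint \cite{XY} gives the sharp bound three. For general curves there is no bound \cite{BM,NP}. Between these extremes lie the algebraic curves of degree $n$, for which Gasull \cite[Problem 18]{Gas} asked for lower bounds.

The usual way to produce limit cycles is to perturb the linear center. Given a nonzero real polynomial $F$ of degree at most $n$, consider
\begin{equation}\label{sys}
(\dot x,\dot y)=\Big(y+\sum_{i\ge1}\e^iP_i^\pm(x,y),\ -x+\sum_{i\ge1}\e^iQ_i^\pm(x,y)\Big)
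\quad\text{for }\pm F(x,y)>0,
\end{equation}
where the sums are finite and $P_i^\pm,Q_i^\pm$ are affine. Trajectories cross $\Sigma=\{F=0\}$ according to Filippov's convention \cite{Fil}.

Write $x=r\cos\theta$ and $y=-r\sin\theta$, so that $\dot\theta=1$ for $\e=0$. We call a radius $r>0$ \emph{regular} if the restriction of $F$ to the circle of radius $r$ has only simple zeros. Near such a circle, $\Sigma$ consists of at most $2n$ analytic arcs $\theta=\theta_j(r)$, which the orbits cross when $|\e|$ is small. Take as a section one of these arcs, or a radial segment that avoids them, and parametrize it by $r$. The Poincar\'e map is analytic:
\[
\pi_\e(r)=r+\sum_{i\ge1}\e^iM_i(r).
\]
The coefficients $M_i$ are the \emph{Melnikov functions}. A change of section conjugates $\pi_\e$ by a map $\id+O(\e)$, so it does not alter the first non-vanishing one.

A regular radius $r_*$ is a \emph{Melnikov zero of order $\ell$} if $M_1,\dots,M_{\ell-1}$ vanish identically near $r_*$ and $M_\ell$ has a simple zero at $r_*$. By the implicit function theorem, each such zero gives a hyperbolic crossing limit cycle for small $\e\neq0$. Let $\mu_\ell(n)$ be the supremum of the number of Melnikov zeros of order $\ell$ over all systems \eqref{sys}. Estimating $\mu_\ell(n)$ is the infinitesimal Hilbert problem for this class, at order $\ell$.

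Earlier work treats particular curves or low orders, as Table \ref{t1} shows. For a line, the count is the same at the orders $4$ to $7$ \cite{BPT}. Andrade, Cespedes, Cruz and Novaes \cite{ACCN} carried the analysis to order six for the curves $y=x^n$, and found that the count is constant over several consecutive orders but can rise again at the sixth. Novaes \cite{Nov} obtained quadratically many limit cycles with a second order method. We know of no earlier polynomial upper bound for arbitrary curves, nor of a result on how the count depends on the order.

\begin{table}[h]
\begin{tabular}{|l|c|l|}\hline
Switching curve & Order & Number of limit cycles detected\\\hline
line \cite{BPT} & $\ell\le7$ & at most $3$, attained for $\ell\ge4$\\
$y=x^3$ \cite{BBLN} & $\ell=2$ & $7$\\
$y=x^n$ \cite{ACCN} & $\ell\le6$ & at most $14$; at least $9$ if $\ell=6$, $n\ge5$ odd\\
degree $n$ \cite{Nov} & $\ell=2$ & at least a constant times $n^2$\\\hline
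\end{tabular}
\medskip
\caption{Earlier results.}\label{t1}
\end{table}

For smooth systems, the zeros of Abelian integrals have an explicit bound \cite{BNY}, recently made polynomial \cite{Ab}. Lundberg \cite{Lun} constructed polynomial vector fields of degree $n$ with a constant times $n^4$ limit cycles, and Gerko \cite{Ger} announced superpolynomially many.

Our main result determines the growth exponent of $\mu_\ell(n)$, up to a constant factor, at every order.

\begin{mtheorem}\label{A}
For every $\ell\ge1$ the following statements hold.
\begin{enumerate}
\item[(i)] There is a constant $C_\ell$ such that $\mu_\ell(n)\le C_\ell\,n^{4\ell+6}$ for all $n\ge1$.
\item[(ii)] For every $\gamma>0$, we have $\mu_\ell(n)\ge n^{\ell-\gamma}$ for all sufficiently large $n$. This is achieved with the two vector fields $(y,-x)\pm\e(x,y)$.
\end{enumerate}
\end{mtheorem}

So, to detect $n^q$ limit cycles for large $n$, the order $\lfloor q\rfloor+1$ suffices and an order at least $(q-6)/4$ is necessary. In particular the Melnikov analysis does not stabilize, since $\mu_{4\ell+7}(n)/\mu_\ell(n)\to\infty$. It also follows that no polynomial in $n$ bounds the number of limit cycles that bifurcate from the linear center in \eqref{sys}. The theorem does not locate the exponent within $[\ell,4\ell+6]$. The curves used in (ii) are reducible, and we do not know whether (ii) holds for irreducible ones.

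The proof of (i) combines Voorhoeve's complex Rolle theorem \cite{Voo} with Petrov's use of the argument principle \cite{Pet}, in the form given by Roitman and Yakovenko \cite{RY}. The related problem for linear combinations of radicals is studied in \cite{BKLNZ}.

The proof of (ii) rests on a separation identity and a graph reduction due to Frijio \cite{Fri}, who points to related constructions in \cite{Cl,Ger}. We reprove both, and we adapt his interpolation of a square. His factors are sparse but have very high degree, so they do not describe curves of low degree. We use instead sums of radicals with coprime denominators, and show that sums of products of $\ell$ such factors are realized at order exactly $\ell$.

Section \ref{s2} describes the Melnikov functions and states the realization result, Theorem \ref{B}, which is proved in the Appendix. Section \ref{s3} studies the zeros of two families of functions. Statements (i) and (ii) are proved in Sections \ref{s4} and \ref{s5}. Throughout, $C$ denotes absolute constants and $C_\ell$ constants that depend only on $\ell$.

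\section{Melnikov functions}\label{s2}

We first show that each term of $M_\ell$ involves at most $\ell$ crossing points, however many there are in total.

\begin{proposition}\label{structure}
For each $\ell$ there is $c_\ell$ with the following property. Suppose that, on an interval of regular radii with crossing angles $\theta_1<\dots<\theta_N<\theta_1+2\pi$, the first non-vanishing Melnikov function has order $\ell$. Then $M_\ell$ is a real linear combination of products $r^e\prod_{j\in J}m_j$, where $|e|\le c_\ell$, $|J|\le\ell$, and $m_j$ is a monomial of degree at most $c_\ell$ in
$\theta_j,\cos\theta_j,\sin\theta_j,\theta_j',\dots,\theta_j^{(\ell)}$.
\end{proposition}

\begin{proof}
Each of the two fields gives an equation $dr/d\theta=\sum_{i\ge1}\e^iF_i^\pm(\theta,r)$. Here $F_i^\pm$ is a polynomial in $r$, $1/r$, $\cos\theta$, $\sin\theta$ whose degree is bounded in terms of $i$. Let $I^\pm(\theta,r,\e)=\sum_i\e^iI_i^\pm$ be the value at $\theta=0$ of the solution through $(\theta,r)$. Then $I_0^\pm=r$ and, for $i\ge1$,
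\[
\partial_\theta I_i^\pm=-\sum_{a=1}^iF_a^\pm\,\partial_rI^\pm_{i-a},\qquad I_i^\pm(0,r)=0 .
\]
Hence $I_i^\pm$ is a polynomial in $r$, $1/r$, $\theta$, $\cos\theta$, $\sin\theta$ whose degree is bounded in terms of $i$.

If $N=0$, the Poincar\'e map is the inverse of $I^+(2\pi,\cdot,\e)$ or $I^-(2\pi,\cdot,\e)$, and the claim follows. Otherwise put $\theta_{N+1}=\theta_1+2\pi$ and $T_j^\pm(r)=I^\pm(\theta_j(r),r,\e)$. The passage from arc $j$ to arc $j+1$ is $(T_{j+1}^\pm)^{-1}\circ T_j^\pm$, with the sign of the zone between them. So $\pi_\e$ is a composition of maps $T_j^\pm=\id+O(\e)$ and their inverses. By Taylor's formula, its coefficient of $\e^\ell$ is a linear combination of products of at most $\ell$ factors. Each factor is a derivative, of order less than $\ell$, of a function $I_i^\pm(\theta_j(r),r)$ with $1\le i\le\ell$.
\end{proof}

The converse direction is our second main result. A \emph{radical polynomial of size at most $t$} is a function
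\[
f(h)=\sum_{0\le a\le t}c_a\,h^{a/p},\qquad h>0,
\]
with real coefficients, integer indices $a$, and an odd positive integer $p\le t$.

\begin{mtheorem}\label{B}
Let $\Phi=\sum_{\kappa=1}^kf_{\kappa1}\cdots f_{\kappa\ell}$, where the $f_{\kappa i}$ are radical polynomials of size at most $t$. Suppose that $\Phi$ changes sign $\Lambda$ times on $(0,\infty)$. Then there is a polynomial $F$ of degree at most $C_\ell\,kt$ such that the system
\begin{equation}\label{foci}
(\dot x,\dot y)=(y,-x)\pm\e(x,y)\quad\text{for }\pm F(x,y)>0
\end{equation}
has at least $\Lambda$ Melnikov zeros of order $\ell$.
\end{mtheorem}

\section{Zeros of families of functions}\label{s3}

\subsection{Preliminary results}

For a holomorphic function $g$ without zeros on a circular arc $\Gamma$, write $\Var_\Gamma g=\int_\Gamma|d\arg g|$.

\begin{lemma}[Landau; see {\cite[\S3.9]{Tit}}]\label{landau}
Let $W$ be holomorphic on $|z-z_*|\le\varrho$, with $W(z_*)\ne0$ and $|W|\le e^b|W(z_*)|$ there. Then $W$ has at most $C(b+1)$ zeros $z_j$ in $|z-z_*|\le\varrho/2$, and
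\[
\Big|\frac{W'}{W}-\sum_j\frac1{z-z_j}\Big|\le\frac{C(b+1)}\varrho\qquad\text{for }|z-z_*|\le\varrho/4 .
\]
Consequently $\Var_\Gamma W\le C(b+1)$ for every circular arc $\Gamma$ in the last disc that avoids the zeros.
\end{lemma}

\begin{lemma}[Voorhoeve \cite{Voo}]\label{rolle}
If $g$ and $g'$ have no zeros on a circular arc $\Gamma$, then $\Var_\Gamma g\le\Var_\Gamma g'+3\pi$.
\end{lemma}

\begin{proof}
Let a dot denote the derivative along $\Gamma$ and put $\psi=\arg(\dot g/g)$. The derivative of $\arg g$ has the sign of $\sin\psi$, and it equals the derivative of $\arg\dot g-\psi$. The integral of $\operatorname{sign}(\sin\psi)\dot\psi$ is the increment of $\operatorname{dist}(\psi,2\pi\mathbb Z)$, so it lies in $[-\pi,\pi]$. Finally, $\Var_\Gamma\dot g\le\Var_\Gamma g'+2\pi$.
\end{proof}

The next two lemmas are taken from \cite[Sections 3--5]{Fri}. Let $\CP(w)$ be the set of partitions of the integer $w\ge0$. We use the classical bound $|\CP(w)|\le e^{3\sqrt w}$.

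\begin{lemma}[Frijio]\label{sep}
Let $\alpha,\gamma$ range over $\CP(w)$ and $\beta,\delta$ over $\CP(w')$, and put $L=w+w'$. There are real functions $S_0,\dots,S_{2L}$ such that
\[
1_{\alpha=\gamma}\,1_{\beta=\delta}=\sum_{s=0}^{2L}S_s(\alpha,\beta,\gamma,\delta)
\]
and the following holds. As a matrix with rows $(\alpha,\beta)$ and columns $(\gamma,\delta)$, the function $S_s$ has rank at most $(s+1)^2|\CP(s)|$. As a matrix with rows $(\alpha,\delta)$ and columns $(\gamma,\beta)$, it has rank at most $(s'+1)^2|\CP(s')|$, where $s'=2L-s$.
\end{lemma}

\begin{proof}
For $k,j\ge1$, let $B_{kj}(z)$ be the coefficient of $x^{j-1}$ in $k(1-z)(1-x)^{k-1}(1-zx)^{-k-1}$. It is a polynomial of degree at most $j$ that vanishes at $z=1$. Since $(1-zx)(1-zy)-z(1-x)(1-y)=(1-z)(1-zxy)$, we have
\[
(1-z)^2\sum_{k\ge1}\frac{kz^k((1-x)(1-y))^{k-1}}{((1-zx)(1-zy))^{k+1}}=\frac z{(1-zxy)^2}.
\]
Comparing coefficients gives the formal identity
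\begin{equation}\label{orth}
\sum_{k\ge1}\frac{z^k}kB_{ki}(z)B_{kj}(z)=jz^j\,1_{i=j}.
\end{equation}
Take indeterminates $a_k,b_k,c_k,d_k$, for $k\ge1$, and set
\begin{align*}
Q={}&\sum_kkz^k(a_kc_k+b_kd_k)+\sum_{k,j}z^kB_{kj}(z)(a_kd_j+c_kb_j)\\
&+\sum_{k,j}z^jB_{kj}(1/z)(a_kb_j+c_kd_j).
\end{align*}
Write $a^\alpha$ for the product of the $a_k$ over the parts $k$ of $\alpha$. Let $H_{\alpha\beta\gamma\delta}(z)$ be the coefficient of $a^\alpha b^\beta c^\gamma d^\delta$ in $e^Q$. It is a polynomial in $z$.

The series $Q$ is unchanged if we exchange $b$ and $d$, replace $z$ by $1/z$, and multiply each indeterminate of index $k$ by $z^k$. Therefore
\begin{equation}\label{sym}
H_{\alpha\delta\gamma\beta}(z)=z^{2L}H_{\alpha\beta\gamma\delta}(1/z),
\end{equation}
and the degree is at most $2L$. At $z=1$ only the first sum in $Q$ survives. So $H_{\alpha\beta\gamma\delta}(1)=\omega(\alpha)\omega(\beta)1_{\alpha=\gamma}1_{\beta=\delta}$ for a positive function $\omega$. Define $S_s$ as the coefficient of $z^s$ in $H_{\alpha\beta\gamma\delta}/(\omega(\alpha)\omega(\beta))$.

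Put $\xi_k(a,b)=ka_k+\sum_jB_{kj}(z)b_j$ and $Q_0(a,b)=\sum_{k,j}z^jB_{kj}(1/z)a_kb_j$. By \eqref{orth},
\[
Q=Q_0(a,b)+Q_0(c,d)+\sum_k\frac{z^k}k\,\xi_k(a,b)\,\xi_k(c,d).
\]
Expanding the exponential of the last sum gives
\[
H_{\alpha\beta\gamma\delta}(z)=\sum_\sigma c_\sigma\, z^{|\sigma|}\,G_\sigma(\alpha,\beta;z)\,G_\sigma(\gamma,\delta;z),
\]
where $\sigma$ runs over all partitions, the $c_\sigma$ are constants, and the $G_\sigma$ are polynomials in $z$. At most $(s+1)|\CP(s)|$ partitions contribute to the coefficient of $z^s$, each with at most $s+1$ products. This proves the first rank bound. The second follows from \eqref{sym}, because division by $\omega(\alpha)\omega(\beta)$ only rescales rows and columns.
\end{proof}

A \emph{network of type $(K,\nu)$} has $K$ vertices, and $\nu$ directed edges for each ordered pair of vertices, loops included. Each edge $e$ has a weight $w_e$ and carries a label in $\CP(w_e)$. Each vertex $v$ has a function $A_v$ of the labels at the edge ends incident to $v$, with values in a linear subspace $U_v$ of a fixed commutative real algebra. The \emph{value} of the network is the sum of $\prod_vA_v$ over all labelings of the edges. For a set $I$ of vertices, let $U(I)$ be the span of the products $\prod_{v\in I}u_v$ with $u_v\in U_v$.

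\begin{lemma}[Frijio]\label{net}
Let $K=\ell^{2^j}$ and $\nu=2^j$. The value of a network of type $(K,\nu)$, with $E=\nu K^2$ edges of total weight $\Omega$, is a sum of at most
\[
(2\Omega+1)^{3E}\exp\big(3\sqrt{2^{-j}E\Omega}\big)
\]
products $f_1\cdots f_\ell$. For each product, the vertices can be divided into sets $I_1,\dots,I_\ell$ of equal size with $f_i\in U(I_i)$.
\end{lemma}

\begin{proof}
Consider first a network of type $(q^2,\nu)$ with $\nu$ even, with $E$ edges and total weight at most $\Omega$. Arrange its vertices in a $q\times q$ array, and number parallel edges from $1$ to $\nu$. For $m\le\nu/2$, match the edge number $2m-1$ from $(i_1,j_1)$ to $(i_2,j_2)$ with the edge number $2m$ from $(i_1,j_2)$ to $(i_2,j_1)$.

Give the two ends of each edge independent labels, and insert the indicator that they agree. In a matched pair, call the labels $\alpha,\gamma$ on the first edge and $\beta,\delta$ on the second. Then $(\alpha,\beta)$ lie in row $i_1$ and $(\gamma,\delta)$ in row $i_2$, while $(\alpha,\delta)$ lie in column $j_1$ and $(\gamma,\beta)$ in column $j_2$.

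Apply Lemma \ref{sep} to every pair, expand, and fix one index $s$ for each pair. The sum of all the $s$ and all the $s'$ is at most $2\Omega$. Suppose that the sum of the $s$ is at most $\Omega$; otherwise use the $s'$, and columns in place of rows. Write each $S_s$ as a sum of $(s+1)^2$ matrices of the form
\[
\sum_{\sigma\in\CP(s)}g(\sigma,\alpha,\beta)\,g'(\sigma,\gamma,\delta),
\]
and expand again. Regard $\sigma$ as the label of a new edge of weight $s$ from row $i_1$ to row $i_2$. Each old label now occurs within a single row $I$. Summing over the old labels of that row defines a new vertex function with values in $U(I)$.

So the value is a sum of at most $(2\Omega+1)^{3E/2}$ values of networks of type $(q,\nu q^2/2)$. These have $E/2$ edges and total weight at most $\Omega$.

Starting from type $(\ell^{2^j},2^j)$, this step can be performed $j$ times. We obtain at most $(2\Omega+1)^{3E}$ networks with $\ell$ vertices and $2^{-j}E$ edges. By the Cauchy--Schwarz inequality, each has at most $\exp(3\sqrt{2^{-j}E\Omega})$ labelings, and each labeling contributes one product.
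\end{proof}

\subsection{Families with few zeros}

\begin{proposition}\label{few}
Let $S\subset\C$ have $s\ge1$ points. Let $\bff$ be a multivalued holomorphic map from $\C\setminus S$ to $\C^R$ whose branches differ by constant unitary matrices. Suppose that, for some $D\ge0$, we have $\|\bff(z)\|=O(|z-a|^{-D})$ at each $a\in S$ and $\|\bff(z)\|=O(|z|^D)$ at infinity. On each component of $\R\setminus S$, choose a real-valued linear combination of the components of a branch of $\bff$. Then these functions have at most $Cs^3R^3(R+D)$ isolated zeros in total.
\end{proposition}

\begin{proof}
The span of the values of $\bff$ is invariant under the unitary matrices. Passing to an orthonormal basis of it, we may assume that the components of $\bff$ are linearly independent. Let $V$ denote the span of the components of a local branch, and $\Delta(z,\rho)$ the disc with center $z$ and radius $\rho$.

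\smallskip
\emph{Step 1. There is $B\le CsR^2(R+D)$, $B\geq 1$, with the following property. If $\Delta(z_0,40\rho)\cap S=\emptyset$, then $\Var_\Gamma f\le B$ for all $f\in V$ and all circular arcs $\Gamma\subset\Delta(z_0,2\rho)$ on which $f$ has no zero.}

For $1\le k\le R$, the function $u_k=\log\|\bff\wedge\bff'\wedge\dots\wedge\bff^{(k-1)}\|$ is single-valued and subharmonic on $\C\setminus S$. Put $N=R(R+D)$ and $m=(s+1)N$. By Cauchy's estimates,
\[
v_k=u_k+N\sum_{a\in S}\log|z-a|
\]
is bounded above near $S$. So it extends to a subharmonic function on $\C$, and $v_k\le m\log|z|+O(1)$ at infinity. Its maximum $\bar v_k(t)$ over $|z-z_0|\le t$ is therefore a convex function of $\log t$ with slope at most $m$.

Compare $v_k-\bar v_k(2\rho)\le0$ with its Poisson integral on $\Delta(z_0,2\rho)$, at a point of $|z-z_0|\le\rho$ where $v_k=\bar v_k(\rho)$. The Poisson kernel there is at least $1/3$. Hence the mean of $v_k$ on the circle $|z-z_0|=2\rho$ is at least $\bar v_k(2\rho)-3m\log2$, and so at least $\bar v_k(20\rho)-Cm$. Each $\log|z-a|$ varies by at most $\log3$ on $\Delta(z_0,20\rho)$. Summing over $k$, we find a point $z_*$ of that circle with
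\[
\sum_{k=1}^Rb_k\le CRm,\qquad\text{where }b_k=\sup_{\Delta(z_0,20\rho)}u_k-u_k(z_*).
\]

Let $e_1,\dots,e_R$ be the Gram--Schmidt basis obtained from $\bff(z_*),\dots,\bff^{(R-1)}(z_*)$. Put $g_k=\langle\bff,e_k\rangle$, and let $W_k=W(g_1,\dots,g_k)$ be the Wronskian, with $W_0=1$. Then $|W_k|\le e^{u_k}$, with equality at $z_*$. Lemma \ref{landau} with $\varrho=16\rho$ gives $\Var_\Gamma W_k\le C(b_k+1)$.

For $f\in V\setminus\{0\}$, put $h_k=W(g_1,\dots,g_k,f)/W_{k+1}$. Then $f=W_1h_0$, and Jacobi's identity for Wronskians gives
\[
h_k'=\frac{W_kW_{k+2}}{W_{k+1}^2}\,h_{k+1}.
\]
The last $h_k$ that does not vanish identically is constant. Moving $\Gamma$ slightly, we may assume that it avoids the zeros of all these functions. Repeated use of Lemma \ref{rolle} gives $\Var_\Gamma f\le5\sum_k\Var_\Gamma W_k+3\pi R\le CRm$. This completes Step 1.

By the argument principle, a nonzero $f\in V$ has at most $B$ zeros in $\Delta(z_0,\rho)$.

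\smallskip
\emph{Step 2. Let $c\in\R$, and let $J\subset(0,\infty)$ be an open interval that avoids $[\,|a-c|/4,\,4|a-c|\,]$ for all $a\in S$. A nonzero $f\in V$ that is real on $c+J$, or on $c-J$, has at most $CRB$ zeros there.}

Put $z=c\pm e^\zeta$ and regard the elements of $V$ as functions on the vertical strip $\operatorname{Re}\zeta\in\log J$. For $t\in J$, the circle $|z-c|=t$ is at distance at least $3t/4$ from $S$. By Step 1, the argument of an element of $V$ varies by at most $CB$ along any vertical segment of length $2\pi$ that is free of its zeros. The same holds for vertical translates of elements of $V$.

The shift $\zeta\mapsto\zeta+2\pi i$ acts on $V$ by a unitary matrix. Let its eigenvalues be $e^{2\pi i\nu_1},\dots,e^{2\pi i\nu_R}$, with $\nu_j\in\R$. Set $f_0=f$ and
\[
f_j(\zeta)=\frac1{2i}\Big(e^{-i\pi\nu_j}f_{j-1}(\zeta+i\pi)-e^{i\pi\nu_j}f_{j-1}(\zeta-i\pi)\Big).
\]
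Each $f_j$ is a vertical translate of an element of $V$, and $f_R=0$ by the Cayley--Hamilton theorem. By induction and Schwarz reflection, $f_j$ is real on the real axis, where
\[
f_j(x)=\operatorname{Im}\big(e^{-i\pi\nu_j}f_{j-1}(x+i\pi)\big).
\]

Take a rectangle $[x_0,x_1]\times[-\pi,\pi]$ in the strip, such that no nonzero $f_j$ vanishes on its vertical sides. Let $n_j$ be the number of zeros of $f_j$ in $(x_0,x_1)$, with $n_j=0$ if $f_j=0$. If $f_{j-1}\ne0$, apply the argument principle to it, indenting the contour inwards around any zeros on the horizontal sides.

On a straight piece of the top side that lies over $n'$ of the counted zeros of $f_j$, the argument changes by at most $\pi(n'+1)$. Each indentation contributes at most $-\pi$ in the limit. So the top side contributes at most $\pi(n_j+1)$, and by symmetry so does the bottom side. The vertical sides contribute at most $CB$. Hence $n_{j-1}\le n_j+CB$, and $n_0\le CRB$. Such intervals $(x_0,x_1)$ exhaust $\log J$, which completes Step 2.

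\smallskip
\emph{Step 3. Covering the real line.} Given $x\in\R\setminus S$, let $a$ be a nearest point of $S$, and put $d=|x-a|$ and $c=\operatorname{Re}a$.

Suppose that $d/8\le|a'-c|\le8d$ for some $a'\in S$, and write $d'=|a'-c|$. Then $|x-c|\le8d'$, and $x$ is at distance at least $d'/8$ from $S$. For each pair $(a,a')$, all such $x$ are covered by a bounded number of discs $\Delta(z_0,\rho)$ as in Step 1, with real centers.

If there is no such $a'$, then $|a-c|<d/8$, and so $d/2<|x-c|\le d$. Thus $|x-c|$ avoids all the intervals $[\,|a'-c|/4,\,4|a'-c|\,]$. For each $a$, such $x$ lie in at most $2(s+1)$ intervals as in Step 2.

Altogether $\R\setminus S$ is covered by $Cs^2$ intervals, each containing at most $CRB$ isolated zeros.
\end{proof}

\subsection{Families with many zeros}

\begin{proposition}\label{many}
Let $\ell\ge2$ and $\gamma>0$. There are an integer $K$ and a constant $C_K$ with the following property. For all large integers $b$, with $Z=b^{K^2}$, there is a function
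\[
\Phi=\sum_{\kappa=1}^kf_{\kappa1}\cdots f_{\kappa\ell},\qquad k\le Z^\gamma,
\]
that changes sign at least $(Z-1)/2$ times on $(0,\infty)$, and whose factors are radical polynomials of size at most $C_KZ^{1/\ell}$.
\end{proposition}

\begin{proof}
Choose $j$ with $9\cdot2^{-j/2}\le\gamma$. Put $K=\ell^{2^j}$, $\nu=2^j$ and $T=b^K$, so that $Z=T^K$. For $0\le v<K$, let $p_v$ be the least power of the $(v+1)$th odd prime with $p_v\ge T$. The $p_v$ are pairwise coprime, and $p_v/T$ is bounded in terms of $K$.

For $d=(d_v)\in\{0,\dots,T-1\}^K$, put $\alpha(d)=\sum_vd_v/p_v$. These $Z$ numbers are distinct, because $\alpha(d)=\alpha(d')$ forces $p_v$ to divide $d_v-d'_v$ for each $v$. Given signs $\sigma_v(d_v)=\pm1$ and $0<q<1$, define
\[
\Phi(h)=\sum_d\sigma(d)\,q^{\alpha(d)^2}h^{\alpha(d)},\qquad\sigma(d)=\prod_v\sigma_v(d_v).
\]

If the signs $\sigma_v(d_v)$ are independent and uniform, then $\sigma(d)\ne\sigma(d')$ with probability $1/2$ whenever $d\ne d'$. So we can fix them in such a way that $\sigma$ alternates at least $(Z-1)/2$ times when the $d$ are ordered by $\alpha(d)$. Moreover,
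\[
q^{\alpha(d)^2}\,\Phi\big(q^{-2\alpha(d)}\big)=\sum_{d'}\sigma(d')\,q^{(\alpha(d')-\alpha(d))^2}\longrightarrow\sigma(d)\qquad\text{as }q\to0 .
\]
Fix $q$ so small that $\Phi$ changes sign at least $(Z-1)/2$ times.

We now write $\Phi$ as the value of a network. Let $D_v$ be the polynomial of degree less than $K$ whose coefficients are the base $b$ digits of $d_v$, so that $D_v(b)=d_v$. Lagrange interpolation of $(\sum_vD_v/p_v)^2$ at $0,\dots,2K-1$ gives real numbers $\lambda_u$, independent of $d$, such that
\begin{equation}\label{lag}
\alpha(d)^2=\sum_{u=0}^{2K-1}\lambda_u\Big(\sum_v\frac{D_v(u)}{p_v}\Big)^2 .
\end{equation}
The values $D_v(u)$ are integers in $[0,Y)$, where $Y=b(2K)^K$.

Put $L=\lceil(2/\nu)\log_2Y\rceil$ and $w=(L+1)^2$. Padding the subsets of $\{2,\dots,L+1\}$ with ones shows that $|\CP(w)|\ge2^L$. So a pair of integers in $[0,Y)$ can be encoded injectively by $\nu$ labels in $\CP(w)$.

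Take the network of type $(K,\nu)$ on $\{0,\dots,K-1\}$ in which all weights equal $w$. Set $A_v=0$ unless both of the following hold.
\begin{itemize}
\item There is a $d_v$ such that, for all $u$, the edges from $v$ to $u$ encode $(D_v(u),D_v(u+K))$. Such a $d_v$ is unique.
\item For all $u$, the edges from $u$ to $v$ encode some pair $(y_u,y'_u)$.
\end{itemize}
In that case, set
\[
A_v=\sigma_v(d_v)\,h^{d_v/p_v}\,q^{\lambda_v(\sum_uy_u/p_u)^2+\lambda_{v+K}(\sum_uy'_u/p_u)^2}.
\]
The labelings with nonzero contribution correspond bijectively to the vectors $d$. By \eqref{lag}, the value of the network is $\Phi$.

Apply Lemma \ref{net}, with $U_v$ the span of the functions $h^{a/p_v}$ for $0\le a<T$. Here $E=\nu K^2$ does not depend on $b$, and $\Omega=Ew=O((\log b)^2)$. Also $\sqrt{E\Omega}=E(L+1)=2\log_2Z+O(1)$. Hence the number $k$ of products satisfies
\[
\log k\le6\cdot2^{-j/2}\log_2Z+O(\log\log b)\le\gamma\log Z
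\]
for large $b$.

Each factor belongs to $U(I)$ for a set $I$ of $K/\ell$ vertices. Its exponents therefore lie in $[0,K]$ and have the common odd denominator $\prod_{v\in I}p_v$. This denominator is at most a constant, depending on $K$, times $T^{K/\ell}=Z^{1/\ell}$.
\end{proof}

\section{Upper bound}\label{s4}

In this section we prove statement (i) of Theorem \ref{A}. With $w=e^{i\theta}$, the crossing points are roots of
\[
G(w,r)=w^nF\Big(\frac r2(w+w^{-1}),\ \frac{ir}2(w-w^{-1})\Big).
\]
This is a nonzero polynomial of degree at most $2n$ in $w$ and at most $n$ in $r$. Let $G_0$ be the product of its distinct irreducible factors, omitting $w$ and the factors that depend only on $r$.

Let $S$ consist of $0$, the zeros of the omitted factors in $r$, and the zeros of the discriminant and of the leading and constant coefficients of $G_0$ with respect to $w$. Then $|S|\le Cn^2$. Off $S$, the roots $w_j(r)$ of $G_0$ are holomorphic, distinct and nonzero, and there are at most $2n$ of them.

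For real $r$, the involution $w\mapsto1/\bar w$ permutes the roots. This permutation is constant on each component $I$ of $(0,\infty)\setminus S$, as are the multiplicities of the roots in $G$. So if $I$ contains a Melnikov zero of order $\ell$, then all of $I$ is regular. By analyticity, $M_\ell$ is then the first non-vanishing Melnikov function on all of $I$, and Proposition \ref{structure} applies there.

The angles $\theta_j=-i\log w_j$ do not have unitary monodromy, so we approximate them. For $0<\eta<1$, define $M_\ell^\eta$ by replacing each factor $\theta_j$ in the monomials $m_j$ with $\sin(\eta\theta_j)/\eta$. The factors $\cos\theta_j$, $\sin\theta_j$ and the derivatives of $\theta_j$ are left unchanged. The function $M_\ell^\eta$ is real, and it tends to $M_\ell$ locally uniformly on $I$ as $\eta\to0$. It is a linear combination of the functions
\begin{equation}\label{family}
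r^e\prod_{j\in J}\Big(w_j^{\,b_j+\eta a_j}\prod_{k=1}^\ell\big((\log w_j)^{(k)}\big)^{c_{jk}}\Big).
\end{equation}
Here $J$ is any set of at most $\ell$ roots of $G_0$. The numbers $e,a_j,b_j,c_{jk}$ are integers of absolute value at most $c_\ell$, and $c_{jk}\ge0$.

Let $\bff$ be the vector of all the functions \eqref{family}. It has $R\le C_\ell n^\ell$ components. Continuation along a loop in $\C\setminus S$ permutes the roots and changes their logarithms by multiples of $2\pi i$. Since $\eta$ is real, it permutes the components of $\bff$ and multiplies them by constants of modulus one. So the monodromy is unitary.

At a point $a\in S$, the Newton polygon of $G_0$ shows that each root has a Puiseux expansion with leading exponent in $[-n,n]$. Consequently $(\log w_j)^{(k)}=O(|r-a|^{-k})$. The corresponding estimates hold at infinity. So the growth hypotheses of Proposition \ref{few} hold with $D\le C_\ell n$.

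It follows that, for every $\eta$, the functions $M_\ell^\eta$ on the various intervals $I$ have at most
\[
C|S|^3R^3(R+D)\le C_\ell\,n^{4\ell+6}
\]
isolated zeros in total. Any finite set of simple zeros of $M_\ell$ outside $S$ gives as many sign changes of $M_\ell^\eta$ when $\eta$ is small. Adding the at most $Cn^2$ zeros that may lie in $S$ proves statement (i).

\section{Lower bound}\label{s5}

In this section we prove statement (ii) of Theorem \ref{A}.

\subsection*{Case 1: $\ell=1$}
Apply Theorem \ref{B} with $k=1$ to a polynomial of degree $t$ with $t$ simple positive zeros. This gives $\mu_1(n)\ge\lfloor n/C\rfloor$.

\subsection*{Case 2: $\ell\ge2$}
Fix $\gamma'>0$ and apply Theorem \ref{B} to the function given by Proposition \ref{many} for $\gamma'$. For all large $b$, with $Z=b^{K^2}$, we obtain a system \eqref{foci} with at least $(Z-1)/2$ Melnikov zeros of order $\ell$. Its switching curve has degree at most $C'Z^{1/\ell+\gamma'}$, where $C'$ does not depend on $b$.

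Given a large $n$, take the largest $b$ for which this degree bound is at most $n$. The ratio of consecutive values of $Z$ tends to one. Hence
\[
\mu_\ell(n)\ge c\,n^{\ell/(1+\ell\gamma')}
\]
with $c>0$ independent of $n$. Since $\gamma'$ is arbitrary, statement (ii) follows. This completes the proof of Theorem \ref{A}.

\section*{Appendix: Proof of Theorem \ref{B}}

Put $\rho=\log r$ and $h=r^2=e^{2\rho}$. Primes denote derivatives with respect to $\rho$. We may assume that $\Lambda\ge1$ and that no $f_{\kappa i}$ is zero.

\subsection*{Step 1: Exceptional radii}
Write a radical polynomial as $f(h)=\hat f(h^{1/p})$, where $\hat f$ is a polynomial and $p$ is as small as possible. Then $p$ is odd. Let $\zeta\ne1$ be a $p$th root of unity. By minimality, some exponent $a$ of $\hat f$ satisfies $\zeta^a\ne1$, and then $\zeta^a$ is not real. So $\operatorname{Im}\hat f(\zeta u)$ is a nonzero polynomial in the real variable $u$.

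Call $r$ \emph{exceptional} for $f$ if $u=r^{2/p}$ is a zero of one of these polynomials. There are finitely many exceptional radii. They do not change when $f$ is multiplied by $\pm h^e$ with $e$ a nonnegative integer, and constants have none.

Choose an interval $[r_0,r_1]\subset(0,\infty)$ whose interior contains $\Lambda$ sign changes of $\Phi(r^2)$. Add to $\Phi$ a small generic constant, regarded as one more product of constant factors. We may then assume that $\Phi(r^2)$ has at least $\Lambda$ simple zeros in $(r_0,r_1)$, none of which is exceptional for any factor.

\subsection*{Step 2: Products as brackets}
Let $\{f,g\}=f'g-fg'$. Since $h'=2h$,
\[
\{hf,g\}-\{f,hg\}=4h\,fg .
\]
By induction on $\ell$, the product $(4h)^{\ell-1}f_1\cdots f_\ell$ is a sum of $2^{\ell-1}$ iterated brackets
\[
\{\cdots\{\{\tilde f_1,\tilde f_2\},\tilde f_3\}\cdots,\tilde f_\ell\},\qquad\tilde f_i=\pm h^{e_i}f_i,\quad0\le e_i<\ell .
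\]
In the inductive step, multiplication of the previous product by $h$ is achieved by multiplying $f_1$ by $h$. Hence $(4h)^{\ell-1}\Phi$ is a sum of at most $2^{\ell-1}(k+1)$ such brackets.

\subsection*{Step 3: Brackets as compositions}
For $\phi$ analytic near $[\log r_0,\log r_1]$, define
\[
T_\phi=(\id+\e\phi)\circ(\id-\e\phi)^{-1}=\id+2\e\phi+O(\e^2).
\]
The inverse of $T_\phi$ is exactly $T_{-\phi}$.

We use the standard rule for commutators. If $A=\id+\e^af+O(\e^{a+1})$ and $B=\id+\e^bg+O(\e^{b+1})$ with $a,b\ge1$, then
\[
A\circ B\circ A^{-1}\circ B^{-1}=\id+\e^{a+b}\{f,g\}+O(\e^{a+b+1}).
\]
Also, terms of order $\e^\ell$ add when maps of the form $\id+O(\e^\ell)$ are composed.

For each bracket of Step 2, take the corresponding iterated commutator of the maps $T_{\arctan(\delta\tilde f_i)}$, where $\delta>0$. Compose all these commutators. Since $\arctan$ is odd, we obtain radical polynomials $g_1,\dots,g_N$, each of the form $\pm h^ef_{\kappa i}$ with $e<\ell$, and $N\le C_\ell k$. With $\phi_i=\arctan(\delta g_i)$, they satisfy
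\begin{equation}\label{word}
T_{\phi_N}\circ\dots\circ T_{\phi_1}=\id+\e^\ell\Psi_\delta+O(\e^{\ell+1}),
\end{equation}
where
\[
(2\delta)^{-\ell}\Psi_\delta\longrightarrow(4h)^{\ell-1}\Phi\qquad\text{in }C^1[\log r_0,\log r_1]\text{ as }\delta\to0 .
\]

Put $\omega=\pi/(2N)$. Fix $\delta$ so small that all $|\phi_i|<\omega$ on this interval, and that $\Psi_\delta$ has at least $\Lambda$ simple zeros in its interior at non-exceptional radii.

\subsection*{Step 4: The switching curve}
Put $\beta_i=(2i-1)\omega$ for $1\le i\le N$. The functions
\[
\xi_i=r\cos(\theta-\beta_i),\qquad\eta_i=r\sin(\theta-\beta_i),\qquad L_i=r\sin(\theta-\beta_i+\omega)
\]
are linear forms in $(x,y)$. Write $g_i(h)=\hat g_i(h^{1/p})$ as in Step 1, and set
\[
G_i=\prod_{\zeta^p=1}\big(\eta_i-\delta\,\xi_i\,\hat g_i(\zeta u)\big).
\]
This is a real polynomial in $\xi_i$, $\eta_i$ and $u^p$. After the substitution $u^p=x^2+y^2$, it becomes a polynomial in $(x,y)$ of degree at most $p+2\deg\hat g_i\le C_\ell t$.

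On a circle of non-exceptional radius, the factors with $\zeta\ne1$ do not vanish, and they occur in conjugate pairs. The factor with $\zeta=1$ has exactly two zeros there. Both are simple, and they are given by $\theta\equiv\beta_i+\phi_i(\rho)\pmod\pi$.

Let $F=\pm\prod_{i=1}^NL_iG_i$. Its degree is at most $C_\ell kt$. On a circle of non-exceptional radius in $(r_0,r_1)$, its zeros are simple and lie at
\[
\theta\equiv\beta_i-\omega\quad\text{and}\quad\theta\equiv\beta_i+\phi_i(\rho)\pmod\pi,\qquad1\le i\le N .
\]
So these radii are regular, and the sign of $F$ is $\pi$-periodic in $\theta$ on these circles. Choose the overall sign so that $F>0$ for $\beta_i-\omega<\theta<\beta_i+\phi_i$ and $F<0$ for $\beta_i+\phi_i<\theta<\beta_i+\omega$.

\subsection*{Step 5: The Poincar\'e map}
System \eqref{foci} reads $\dot\theta=1$, $\dot\rho=\pm\e$. Consider an orbit that enters the sector $|\theta-\beta_i|\le\omega$ at $\rho_{\rm in}$, meets the curve $\theta=\beta_i+\phi_i(\rho)$ at $\rho_*$, and leaves the sector at $\rho_{\rm out}$. Then
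\[
\rho_*=\rho_{\rm in}+\e\big(\omega+\phi_i(\rho_*)\big),\qquad\rho_{\rm out}=\rho_*-\e\big(\omega-\phi_i(\rho_*)\big).
\]
These two equations say that $\rho_{\rm out}+\e\omega=T_{\phi_i}(\rho_{\rm in}+\e\omega)$.

The translation by $\e\omega$ is the same for all sectors, and the $N$ sectors are repeated after a half turn. So, in the coordinate $\rho$, the Poincar\'e map on the ray $\theta=0$ is conjugate by this translation to the second iterate of \eqref{word}. Returning to the coordinate $r$, we get
\[
M_1=\dots=M_{\ell-1}=0,\qquad M_\ell(r)=2r\,\Psi_\delta(\log r)
\]
near every non-exceptional radius in $(r_0,r_1)$. By the choice of $\delta$, there are at least $\Lambda$ Melnikov zeros of order $\ell$. \qed

\begin{thebibliography}{99}

\bibitem{ACCN} K.~da~S. Andrade, O.~A.~R. Cespedes, D.~R. Cruz, and D.~D. Novaes. Higher order Melnikov analysis for planar piecewise linear vector fields with nonlinear switching curve. \emph{J. Differential Equations}, 287:1--36, 2021. arXiv:2006.11352.

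\bibitem{BBLN} J.~L.~R. Bastos, C.~A. Buzzi, J.~Llibre, and D.~D. Novaes. Melnikov analysis in nonsmooth differential systems with nonlinear switching manifold. \emph{J. Differential Equations}, 267:3748--3767, 2019.

\bibitem{BBCK} M.~di~Bernardo, C.~J. Budd, A.~R. Champneys, and P.~Kowalczyk. \emph{Piecewise-smooth Dynamical Systems}. Springer, 2008.

\bibitem{BKLNZ} G.~Binyamini, A.~Kiro, A.~Logunov, D.~Novikov, and D.~Zakharov. Estimating the number of real zeros of linear combinations of radicals of polynomials. arXiv:2609.02871, 2026.

\bibitem{BNY} G.~Binyamini, D.~Novikov, and S.~Yakovenko. On the number of zeros of Abelian integrals. \emph{Invent. Math.}, 181:227--289, 2010.

\bibitem{BM} D.~C. Braga and L.~F. Mello. More than three limit cycles in discontinuous piecewise linear differential systems with two zones in the plane. \emph{Internat. J. Bifur. Chaos}, 24:1450056, 2014.

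\bibitem{BPT} C.~Buzzi, C.~Pessoa, and J.~Torregrosa. Piecewise linear perturbations of a linear center. \emph{Discrete Contin. Dyn. Syst.}, 33:3915--3936, 2013.

\bibitem{CFN} V.~Carmona, F.~Fern\'andez-S\'anchez, and D.~D. Novaes. Uniform upper bound for the number of limit cycles of planar piecewise linear differential systems with two zones separated by a straight line. \emph{Appl. Math. Lett.}, 137:108501, 2023.

\bibitem{Cl} Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Preprint, Hexagon 2610.00577, 2026, Appendix B. As cited in \cite{Fri}.

\bibitem{Fil} A.~F. Filippov. \emph{Differential Equations with Discontinuous Righthand Sides}. Kluwer, 1988.

\bibitem{Fri} D.~Frijio. A disproof of the $\tau$-conjecture for Newton polygons. arXiv:2612.49731, 2026.

\bibitem{Gas} A.~Gasull. Some open problems in low dimensional dynamical systems. \emph{SeMA J.}, 78:233--269, 2021.

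\bibitem{Ger} A.~Gerko. Superpolynomially many limit cycles in planar polynomial systems. Preprint, Hexagon 2612.06171, 2026. As cited in \cite{Fri}.

\bibitem{Lun} E.~Lundberg. A quartic lower bound for the Hilbert number. arXiv:2612.01169, 2026.

\bibitem{Nov} D.~D. Novaes. On the Hilbert number for piecewise linear vector fields with algebraic discontinuity set. \emph{Phys. D}, 441:133523, 2022.

\bibitem{NP} D.~D. Novaes and E.~Ponce. A simple solution to the Braga--Mello conjecture. \emph{Internat. J. Bifur. Chaos}, 25:1550009, 2015.

\bibitem{Pet} G.~S. Petrov. Elliptic integrals and their nonoscillation. \emph{Funct. Anal. Appl.}, 20:37--40, 1986.

\bibitem{Ab} A polynomial bound for the zeros of Abelian integrals. Preprint, arXiv:2612.22725, 2026.

\bibitem{RY} M.~Roitman and S.~Yakovenko. On the number of zeros of analytic functions in a neighborhood of a Fuchsian singular point with real spectrum. \emph{Math. Res. Lett.}, 3:359--371, 1996.

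\bibitem{Tit} E.~C. Titchmarsh. \emph{The Theory of the Riemann Zeta-function}. Second edition, Oxford University Press, 1986.

\bibitem{Voo} M.~Voorhoeve. On the oscillation of exponential polynomials. \emph{Math. Z.}, 151:277--294, 1976.

\bibitem{XY} Z.~Xu and J.~Yu. A sharp bound of crossing limit cycle for planar piecewise linear systems with a straight switching line. arXiv:2610.39490, 2026.

\end{thebibliography}

\end{document}
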